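\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\e{{\rm e}}
\def\R{\mathbb{R}}
\def\HH{{\mathcal H}}
\def\h{{\rm H}}
\def\M{{\mathcal M}}
\def\LL{{\mathcal L}}
\def\NN{{\mathcal N}}
\def\GG{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\C{{\mathcal C}}
\def\Q{{\mathcal Q}}
\def\BB{{\mathbb B}}
\def\Eq{{\mathfrak S}}
\def\FK{{\mathfrak F}_K}
\def\en{{\mathfrak e}}
\def\sM{{\mathsf M}}
\def\sN{{\mathsf N}}
\def\sS{{\mathsf S}}
\def\sY{{\mathsf Y}}
\def\sZ{{\mathsf Z}}
\def\sF{{\mathsf F}}
\def\sX{{\mathsf X}}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\pq{\partial_\theta}
\def\pqq{\partial_{\theta\theta}}
\def\di{{\rm dist}}
\def\dv{{\rm div}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
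\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Time-dependent memory kernels and quintic growth]
{Viscoelasticity with time-dependent memory kernels: nonlinearities of quintic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35L71, 45K05, 74D99}
\keywords{Viscoelasticity, time-dependent kernels, critical exponent,
energy-to-Strichartz estimate, time-dependent global attractors, Kelvin-Voigt model}

\begin{document}

\begin{abstract}
We consider the equation of aging viscoelasticity
$$
\ptt u(t)-\big[1+k_t(0)\big]\Delta u(t)-\int_0^\infty k_t'(s)\Delta u(t-s)\d s+f(u(t))=g
$$
in a bounded three-dimensional domain, with the memory as the only source of dissipation.
Its asymptotic theory is known when $f$ grows at most cubically.
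We extend the theory up to and including the energy-critical quintic growth, with no further
restriction on the kernel or on the initial history. We prove global well-posedness, the existence and
regularity of the time-dependent global attractor, and convergence to the Kelvin-Voigt dynamics
when $k_t$ concentrates at zero. One ingredient is of independent interest: the $L^4_tL^{12}_x$-norm of a
solution to the defocusing quintic wave equation in a smooth bounded domain, with Dirichlet conditions,
is locally in time bounded by a function of the energy alone.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and let $A=-\Delta$ be the Dirichlet
Laplacian on $\h=L^2(\Omega)$. For $t>\tau$, we study the equation
\begin{equation}
\label{EQ}
\ptt u(t)+Au(t)+\int_0^\infty\mu_t(s)A\eta^t(s)\d s+f(u(t))=g,\qquad \eta^t(s)=u(t)-u(t-s).
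\end{equation}
An initial datum is a triplet $z_\tau=(u_\tau,v_\tau,\eta_\tau)$, which prescribes both the present state and the past:
\begin{equation}
\label{IC}
u(\tau)=u_\tau,\qquad \pt u(\tau)=v_\tau,\qquad u(\tau-s)=u_\tau-\eta_\tau(s),\quad s>0.
\end{equation}
The dependence of $\mu_t$ on time accounts for the aging of the material. If the integrated kernel
$k_t(s)=\int_s^\infty\mu_t(y)\d y$ tends to $m\delta_0$ as $t\to\infty$, the formal limit of \eqref{EQ} is the
Kelvin-Voigt equation
\begin{equation}
\label{KV}
\ptt u+Au+mA\pt u+f(u)=g.
\end{equation}

The model was introduced, and shown to be well posed, by Conti, Danese, Giorgi and Pata \cite{CDGP}.
Conti, Danese and Pata \cite{CDP} then constructed a regular time-dependent global attractor, in the sense
of \cite{CPT}, and justified the limit \eqref{KV}. Li and Yang \cite{LY} added exponential attractors and
finite fractal dimension. These results require
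\begin{equation}
\label{CUBIC}
|f''(u)|\leq C(1+|u|),
\end{equation}
so that $f$ maps $H^1_0(\Omega)$ into $L^2(\Omega)$. The same restriction appears in the theory for kernels independent of
time (see e.g.\ \cite{CP}). The energy, however, makes sense up to quintic growth. That exponent has been reached for
the wave equation by Burq, Lebeau and Planchon \cite{BLP}, for the weakly damped wave equation by Kalantarov,
Savostianov and Zelik \cite{KSZ}, and for \eqref{KV} (see \cite{PZ}).

\smallskip
The purpose of this paper is to reach it for \eqref{EQ}. To our knowledge, the results are new
for every growth beyond the cubic one, even if $\mu_t$ does not depend on $t$.
There are three obstacles.

\smallskip
\noindent
$\bullet$ The history acts as a force with values in $H^{-1}(\Omega)$. Hence $u$ has a part $h$ which
does not disperse and is only $H^1$ in space, and Strichartz estimates do not apply to $u$.
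We write $u=w+h$, and control the critical interaction $h^4w$ by combining local energy estimates around
every point of $\Omega$ with a trace inequality of Adams.

\smallskip
\noindent
$\bullet$ The Morawetz identity behind \cite{BLP} does not survive the addition of the memory.
We regard \eqref{EQ} instead as a perturbation of the wave equation. This calls for a bound on the Strichartz
norm of a nonlinear wave in terms of its energy. Such a bound is known in $\R^3$ \cite{BG,Nak,Tao}, but
it is recorded in \cite{MSSZ,SZ} as an open problem for bounded domains.
We prove it for Dirichlet conditions in Theorem~\ref{ETS}.

\smallskip
\noindent
$\bullet$ The speed of propagation is unbounded in the Kelvin-Voigt regime, whereas the attractor must be
estimated uniformly in time. We work on intervals as long as the current relaxation time, and we find
a higher-order energy whose growth on each of them is proportional to its length when the speed is large.

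\smallskip
Several tools are borrowed. The splitting $u=w+h$ is close to the one used for stationary $H^{-1}$ forces
in \cite{LM,MLS}. The multipliers go back to Morawetz \cite{Mor} (see also \cite{PV}), and the norm
$L^\infty_xL^2_t$ appears in \cite{BeG}. The proof of Theorem~\ref{ETS} uses Bourgain's induction on the
energy \cite{Bou} in the spirit of \cite{Nak,Tao}, and treats the boundary term as in \cite{BLP}. The functionals of
Section~\ref{SAUX} come from \cite{CDP}. The plan of proving regularity near the equilibria and then propagating it forward is
that of \cite{KSZ}.

\subsection*{Outline of the paper}
The assumptions are listed in Section~\ref{SGA}, and the results in Sections~\ref{SPR} and~\ref{SSR}.
Sections~\ref{SAUX} and~\ref{SLOC} contain the energy functionals and the local theory.
Well-posedness is proved in Section~\ref{SWP}, and the asymptotic results in Sections~\ref{SDIS}--\ref{SKV}.
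The two estimates for the wave equation without memory are proved in the appendices, which are independent of the rest.

\subsection*{Notation}
We set $\h^k={\mathfrak D}(A^{k/2})$, with inner product $\la\cdot,\cdot\ra_k$ and norm $\|\cdot\|_k$, and
$$\M^k_t=L^2_{\mu_t}(\R^+;\h^{k+1}),\qquad \HH^k_t=\h^{k+1}\times\h^k\times\M^k_t .$$
The index $k=0$ is dropped. The closed ball of radius $R$ in $\HH_t^k$ is $\BB^k_t(R)$, and $P_n$ is the
projection on the first $n$ eigenfunctions of $A$. The symbol $L^pL^q$ stands for $L^p$ in time and $L^q$ in space.
Functions on $\Omega$ are extended by zero to $\R^3$.

\section{General Assumptions}
\label{SGA}

\subsection{The force and the nonlinearity}
Let $g\in\h$ and $f\in\C^2(\R)$, with $f(0)=0$ and $F(u)=\int_0^uf$.
Denoting by $\lambda_1$ the first eigenvalue of $A$, we assume
\begin{gather}
\label{f1}
|f''(u)|\leq C(1+|u|^3),\\
\label{f2}
\liminf_{|u|\to\infty}f'(u)>-\lambda_1,\\
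\label{f3}
\liminf_{|u|\to\infty}\frac{uf(u)-4F(u)}{u^6}\geq0.
\end{gather}
By \eqref{f2}, $f'$ is bounded below. For $z=(u,v,\eta)\in\HH_t$, the functional
$$\LL_t(z)=\|z\|^2_{\HH_t}+2\la F(u),1\ra-2\la g,u\ra$$
satisfies
\begin{equation}
\label{COERC}
C^{-1}\|z\|^2_{\HH_t}-C\leq\LL_t(z)\leq C\big(1+\|z\|^6_{\HH_t}\big).
\end{equation}

\begin{remark}
Condition \eqref{f3} is automatic below the critical growth, that is, when $f(u)=o(|u|^5)$. It also holds if
$f(u)=au^5+o(|u|^5)$ with $a>0$. Thus we cover the nonlinearities of \cite{CDP}, and every polynomial
of degree at most five that vanishes at zero and obeys \eqref{f2}. In general, \eqref{f3} is a weak form of the usual
condition $uf(u)-4F(u)\geq-C$ for critical wave equations. We do not know whether it can be dropped.
\end{remark}

\subsection{The memory kernel}
We write $\kappa(t)=\int_0^\infty\mu_t(s)\d s$. A dot denotes $\pt$, and $\mu_t'=\partial_s\mu_t$.
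\begin{itemize}
\item[{\bf (K1)}] Each $\mu_t$ is nonnegative, nonincreasing, absolutely continuous and summable on $\R^+$.
The map $t\mapsto\mu_t(s)$ is locally Lipschitz, locally uniformly in $s>0$.
The function $\kappa$ is locally bounded, and $\inf_\R\kappa>0$.
\smallskip
\item[{\bf (K2)}] $\dot\mu_t(s)+\mu_t'(s)+\alpha\kappa(t)\mu_t(s)\leq0$ almost everywhere, for some $\alpha>0$.
\smallskip
\item[{\bf (K3)}] $\mu_t(0)+\int_0^\infty|\dot\mu_t(s)|\d s\leq C\kappa(t)^2$.
\end{itemize}

\begin{remark}
These conditions follow from the axioms (M1)--(M8) of \cite{CDP}. Indeed, (K2) is (M4), (K3) is (M6)--(M7), and
(K1) is a consequence of (M1), (M3), (M5) and (M8). In particular, the rescaled and the rheological kernels of
\cite{CDP} are admitted, and $\kappa$ may be unbounded.
\end{remark}

\section{The Process on Time-Dependent Spaces}
\label{SPR}

\noindent
As for the supercubic wave equation, uniqueness is sought in a class with some space-time integrability.
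Here the class must allow for the nondispersive part of $u$.

\begin{definition}
\label{DEFSOL}
A \emph{solution} on $[\tau,T]$ with datum $z_\tau\in\HH_\tau$ is a function
$$u\in\C([\tau,T],\h^1)\cap\C^1([\tau,T],\h)$$
which satisfies \eqref{EQ}--\eqref{IC} in the sense of distributions and has the following property:
$[\tau,T]$ is a finite union of closed intervals $J$, on each of which $u=w+h$ with
$$w\in L^4(J;L^{12}(\Omega))\cap L^\infty(\Omega;L^2(J)),\qquad h\in W^{1,1}(J;\h^1).$$
We write $z(t)=(u(t),\pt u(t),\eta^t)$. The solution is \emph{regular} if
$z_\tau\in\HH^1_\tau$ and $u\in\C([\tau,T],\h^2)\cap\C^1([\tau,T],\h^1)$.
\end{definition}

Under \eqref{CUBIC}, the weak solutions of \cite{CDGP} have this property, by Lemma~\ref{LIN} below applied to
equation \eqref{THETA}. So in that case the next theorem gives the same process as \cite{CDGP}.

\begin{theorem}
\label{WP}
Every $z_\tau\in\HH_\tau$ gives rise to a unique solution $z(t)=U(t,\tau)z_\tau$, defined for all $t\geq\tau$.
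It is regular if $z_\tau\in\HH^1_\tau$. The maps $U(t,\tau):\HH_\tau\to\HH_t$ form a process and are continuous,
uniformly for $t$ in compact intervals. Moreover, for $b\geq a\geq\tau$,
\begin{equation}
\label{ENERGY}
\LL_b(z(b))+\int_a^bD(t)\d t\leq\LL_a(z(a)),
\end{equation}
where $D(t)=-\int_0^\infty[\dot\mu_t(s)+\mu_t'(s)]\|\eta^t(s)\|_1^2\d s\geq0$.
\end{theorem}

\section{Statements of the Results}
\label{SSR}

\subsection{Dissipativity}

\begin{theorem}
\label{ABS}
There is $R_0>0$ with the following property. For every $R>0$ there is $t_R\geq0$ such that
$U(t,\tau)\BB_\tau(R)\subset\BB_t(R_0)$ whenever $t-\tau\geq t_R$.
\end{theorem}

\subsection{The global attractor}
A family of sets $C_t\subset\HH_t$ is \emph{uniformly bounded} if $C_t\subset\BB_t(R)$ for some $R$ and all $t$.
The \emph{time-dependent global attractor} is the smallest uniformly bounded family of compact sets
$A_t\subset\HH_t$ such that
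$$\lim_{\tau\to-\infty}\di_{\HH_t}\big(U(t,\tau)C_\tau,A_t\big)=0$$
for every $t$ and every uniformly bounded family $\{C_t\}$. Here $\di$ is the Hausdorff semidistance.
A \emph{complete bounded trajectory} is a map $z$ on $\R$ with $z(t)=U(t,\tau)z(\tau)$ for all $t\geq\tau$
and $\sup_t\|z(t)\|_{\HH_t}<\infty$.

\begin{theorem}
\label{ATT}
The time-dependent global attractor exists. It is invariant, that is, $U(t,\tau)A_\tau=A_t$, and $A_t$
consists of the values at time $t$ of the complete bounded trajectories.
\end{theorem}

\subsection{Regularity}

\begin{theorem}
\label{REG}
The sets $A_t$ are bounded in $\HH^1_t$, and the sets $A_t-(A^{-1}g,0,0)$ are bounded in $\HH^2_t$,
uniformly in $t\in\R$.
\end{theorem}

\begin{corollary}
If the kernel satisfies all the axioms {\rm (M1)--(M8)} of \cite{CDP}, the fractal dimension of $A_t$ in $\HH_t$
is bounded uniformly in $t$.
\end{corollary}

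Indeed, by Theorem~\ref{REG} the complete bounded trajectories obey a common bound $|u|\leq L$. They therefore
also solve \eqref{EQ} with $f$ replaced by a compactly supported $\C^2$ function equal to $f$ on $[-L,L]$, and lie in the
attractor of that problem. It is proved in \cite{LY} that, under \eqref{CUBIC}, \eqref{f2} and (M1)--(M8),
the sections of the attractor have uniformly bounded fractal dimension.

\subsection{Recovering Kelvin-Voigt}
Suppose that, for some $m>0$,
\begin{equation}
\label{DIRAC}
\lim_{t\to\infty}\int_0^\infty k_t(s)\d s=m\qquad\text{and}\qquad
\lim_{t\to\infty}\int_\eps^\infty k_t(s)\d s=0\quad\text{for all }\eps>0.
\end{equation}
Let $\hat A$ be the set of the values $(\hat u(0),\pt\hat u(0))$ of the solutions to \eqref{KV} on $\R$
that are bounded in $\h^2\times\h^1$. This is the global attractor of \eqref{KV} (see \cite{PZ}).

\begin{theorem}
\label{LIMIT}
Assume \eqref{DIRAC}. Let $(u_n,\pt u_n,\eta_n)$ be complete bounded trajectories, and let $t_n\to\infty$.
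Then there is a solution $\hat u$ to \eqref{KV} on $\R$, bounded in $\h^2\times\h^1$, such that along a subsequence
$$(u_n,\pt u_n)(\cdot+t_n)\to(\hat u,\pt\hat u)\quad\text{in }\C([-T,T],\h^2\times\h^1)\text{ for every }T>0.$$
In particular, the semidistance in $\h^2\times\h^1$ from the projection of $A_t$ to $\hat A$ tends to zero as $t\to\infty$.
\end{theorem}

\subsection{A space-time bound for the wave equation}
For $K\geq1$, let $\FK$ be the class of the functions $\varphi\in\C^2(\R)$ such that, with $\Phi(u)=\int_0^u\varphi$,
\begin{gather}
\label{FK1}
\varphi(0)=\varphi'(0)=0,\qquad|\varphi''(u)|\leq K|u|^3,\\
\label{FK2}
u\varphi(u)\geq4\Phi(u)\geq0.
\end{gather}
The model is $\varphi(u)=u^5$. The class is invariant under $\varphi\mapsto\lambda^{-5}\varphi(\lambda\,\cdot)$ for $\lambda>0$.

\begin{theorem}
\label{ETS}
Let $\varphi\in\FK$ and $\|u_0\|_1+\|v_0\|\leq R$. The equation $\ptt u+Au+\varphi(u)=0$ with data $(u_0,v_0)$
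has a unique global solution in $\C(\R,\h^1)\cap\C^1(\R,\h)\cap L^4_{\rm loc}(\R;L^{12}(\Omega))$, and
$$\|u\|_{L^4(0,1;L^{12}(\Omega))}\leq C(\Omega,K,R).$$
\end{theorem}

The proof is in Appendix~\ref{APPB}.

\subsection*{Conventions}
Constants $C$ and increasing functions $\Q$ may change from line to line. Unless otherwise stated, they depend only on
$\Omega$, $f$, $g$ and the constants in (K1)--(K3). We use the Agmon inequality
$\|u\|_{L^\infty}^2\leq C\|u\|_1\|u\|_2$ and its consequence
\begin{equation}
\label{GN}
\|u^5\|\leq C\|u\|_1^4\|u\|_2.
\end{equation}

\section{Some Auxiliary Functionals}
\label{SAUX}

\noindent
Put $c(t)=\sqrt{1+\kappa(t)}$, so that $\kappa\leq c^2\leq C\kappa$. For $r<t$, put
$$G(t,r)=\mu_t(t-r),\qquad\Gamma(t,r)=-\pt G(t,r)=-(\dot\mu_t+\mu_t')(t-r).$$
By (K1) the kernel belongs to $W^{1,1}_{\rm loc}(\R\times\R^+)$, so $G(\cdot,r)$ is absolutely continuous for almost every $r$.
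By (K2)--(K3), $\kappa$ is locally Lipschitz and
\begin{equation}
\label{KER}
\Gamma\geq\alpha\kappa G,\qquad G(t,r)+\int_{-\infty}^t\Gamma(t,r')\d r'+|\dot\kappa(t)|\leq C\kappa(t)^2.
\end{equation}

Let $p\in\C([\tau,T],\h^{k+1})\cap\C^1([\tau,T],\h^k)$ have a history $\psi^t(s)=p(t)-p(t-s)$ with $\psi^\tau\in\M^k_\tau$.
We associate with $p$ the quantities
\begin{gather*}
\sigma(t)=\int_{-\infty}^tG(t,r)[p(t)-p(r)]\d r,\qquad
\varrho(t)=\int_{-\infty}^t\Gamma(t,r)[p(t)-p(r)]\d r,\\
E_k(t)=\|(p(t),\pt p(t),\psi^t)\|^2_{\HH^k_t},\qquad
D_k(t)=\int_{-\infty}^t\Gamma(t,r)\|p(t)-p(r)\|^2_{k+1}\d r.
\end{gather*}
For $r<\tau$ we have $G(t,r)+\int_\tau^t\Gamma(t',r)\d t'=G(\tau,r)$. Hence
\begin{equation}
\label{HIST}
\sup_{t\in[\tau,T]}\|\psi^t\|^2_{\M^k_t}+\int_\tau^TD_k\d t\leq C_{\tau,T}\Big[\|\psi^\tau\|^2_{\M_\tau^k}+\sup_{[\tau,T]}\|p\|_{k+1}^2\Big].
\end{equation}
The Fubini theorem, the Cauchy-Schwarz inequality and \eqref{KER} give
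\begin{equation}
\label{SIGMA}
\dot\sigma=\kappa\pt p-\varrho,\qquad
\|\sigma\|_{k+1}^2\leq\kappa\|\psi^t\|^2_{\M^k_t}\leq CD_k,\qquad
\|\varrho\|^2_{k+1}\leq C\kappa^2D_k.
\end{equation}
Finally, we set
$$\Psi_k=-\frac1\kappa\la\sigma,\pt p\ra_k,\qquad\Theta_k=\la p,\pt p\ra_k+4\Psi_k,$$
and note that $|\Theta_k|\leq CE_k$. We consider the linear equation
\begin{equation}
\label{LINMEM}
\ptt p+Ap+A\sigma+\gamma=0.
\end{equation}

\begin{lemma}
\label{FUNC}
For data in $\HH^k_\tau$ and $\gamma\in L^\infty(\tau,T;\h^k)$, equation \eqref{LINMEM} has a unique solution in
the above class, and
\begin{align}
\label{ID1}
\dot E_k+D_k&=-2\la\gamma,\pt p\ra_k,\\
\label{ID2}
\dot\Psi_k+\tfrac12\|\pt p\|_k^2&\leq CD_k+C\sqrt{D_k}\,\big(\|p\|_{k+1}+\|\gamma\|_{k-1}\big),\\
\label{ID3}
\dot\Theta_k+\tfrac12E_k&\leq C\big(D_k+\|\gamma\|^2_{k-1}\big).
\end{align}
Inequality \eqref{ID2} also holds, in the sense of distributions, for any solution in that class with
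$\gamma\in L^\infty(\tau,T;\h^{k-1})$.
\end{lemma}

\begin{proof}
After applying $P_n$, \eqref{LINMEM} is a linear Volterra system in finite dimension. For this system,
\eqref{ID1} follows from $\frac{\rm d}{{\rm d}t}\|\psi^t\|^2_{\M^k_t}=2\la\sigma,\pt p\ra_{k+1}-D_k$. Moreover,
\begin{align*}
\dot\Psi_k&=-\|\pt p\|_k^2+\Big\la\frac\varrho\kappa+\frac{\dot\kappa\sigma}{\kappa^2},\pt p\Big\ra_k
+\frac1\kappa\la\sigma,Ap+A\sigma+\gamma\ra_k,\\
\frac{\rm d}{{\rm d}t}\la p,\pt p\ra_k&=\|\pt p\|_k^2-\|p\|_{k+1}^2-\la p,A\sigma+\gamma\ra_k,
\end{align*}
and \eqref{ID2}--\eqref{ID3} follow from \eqref{KER} and \eqref{SIGMA}. By \eqref{ID1}, the projected solutions form a Cauchy
sequence. All the relations pass to the limit in integral form.
\end{proof}

\begin{lemma}
\label{DECAY}
There is $\omega>0$ such that, if in addition $\|\gamma\|_{k-1}+\|\dot\gamma\|_{k-1}\leq B$, then
$$E_k(t)\leq CE_k(\tau)\e^{-\omega(t-\tau)}+CB^2.$$
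\end{lemma}

\begin{proof}
For $\nu>0$ small, $\Lambda=E_k+2\la\gamma,p\ra_k+\nu\Theta_k$ lies between $\frac12E_k-CB^2$ and $2E_k+CB^2$.
By \eqref{ID1} and \eqref{ID3},
$\dot\Lambda+\frac\nu2E_k\leq2\la\dot\gamma,p\ra_k+CB^2\leq\frac\nu4E_k+CB^2$.
\end{proof}

We will also need the set of equilibria
$$\Eq=\big\{(u_*,0,0):\ u_*\in\h^1,\ Au_*+f(u_*)=g\big\}.$$
It is nonempty, by minimization of $\LL_t(u,0,0)$, and bounded in the $\h^1$-norm by \eqref{f2}.
Choose $C$ so that $f(u)+Cu$ has derivative at least $1$. Testing the equation with the truncations of
$f(u_*)+Cu_*$ gives a bound on $\|f(u_*)\|$. So there is $L_0$ such that
\begin{equation}
\label{L0}
\|u_*\|_2+\|u_*\|_{L^\infty}\leq L_0\quad\text{for every equilibrium.}
\end{equation}

\section{The Local Problem}
\label{SLOC}

\subsection{Function spaces}
Let $I$ be a compact interval of length at most $1$ with left endpoint $0$, and call $\theta$ its variable.
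On $I\times\Omega$, we consider the norms
\begin{align*}
\|\psi\|_\sM&=\max\Big\{\|\psi\|_{L^\infty L^2},\ \sup_{y\in\R^3,\,r>0}r^{-1/2}\|\psi\|_{L^2(I\times B(y,r))}\Big\},\\
\|\Xi\|_\sN&=\sup\Big\{\iint|\Xi\psi|:\ \|\psi\|_\sM\leq1\Big\},\\
\|w\|_\sS&=\|w\|_{L^\infty(I;\h^1)}+\|w\|_{L^4L^{12}}+\|w\|_{L^\infty(\Omega;L^2(I))},\\
\|h\|_\sY&=\|h\|_{L^\infty(I;\h^1)}+\|\pq h\|_{L^1(I;\h^1)}.
\end{align*}
They define the spaces $\sM$, $\sS$ and $\sY$. Since $\|\Xi\|_\sN\leq\|\Xi\|_{L^1L^2}$, we can define $\sN$ as the closure of $L^1L^2$
for its norm. A function dominated pointwise by an element of $\sN$ belongs to $\sN$.
We put
$$\sZ=\sS+\sY,\qquad\sF=\sN+A\sY,\qquad
\sX=\big\{u\in\sZ\cap\C(I,\h^1)\cap\C^1(I,\h):\ \pq u\in\sM\big\},$$
with the usual norms on the sums, and $\|u\|_\sX=\|u\|_\sZ+\|\pq u\|_\sM$.
The constants below do not depend on $I$. Observe that
\begin{equation}
\label{SHRINK}
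\lim_{\ell\to0}\|\Xi\|_{\sF([0,\ell])}=0\quad\text{for every }\Xi\in\sF.
\end{equation}
For $\Xi\in\sN$ this follows by density. For $\Xi=Ah$, approximate $h(0)$ by an element of $\h^2$.

\begin{lemma}
\label{LIN}
Let $u$ be the solution to $\pqq u+Au=\Xi$ with data $(u_0,v_0)\in\h^1\times\h$. Then
\begin{align}
\label{LIN1}
\|u\|_\sS+\|\pq u\|_\sM&\leq C\big(\|u_0\|_1+\|v_0\|+\|\Xi\|_\sN\big)&&\text{if }\Xi\in\sN,\\
\label{LIN2}
\|u\|_\sX&\leq C\big(\|u_0\|_1+\|v_0\|+\|\Xi\|_\sF\big)&&\text{if }\Xi\in\sF.
\end{align}
The same holds with $A$ replaced by $A+b$, where $b\in L^1L^3$, and with $C$ depending on $\|b\|_{L^1L^3}$.
\end{lemma}

The proof is postponed to Appendix~\ref{APPA}. For the nonlinear terms we use the trace inequality of Adams \cite{Ada}:
if a positive measure $\mathfrak m$ on $\R^3$ satisfies ${\mathfrak m}(B(y,r))\leq Mr^2$ for all balls, then
\begin{equation}
\label{ADAMS}
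\int H^4\d{\mathfrak m}\leq CM\|\nabla H\|_{L^2}^4,\qquad H\in H^1(\R^3).
\end{equation}
We only need it for absolutely continuous measures.

\begin{lemma}
\label{PROD}
For $v,w\in\sS$, $h\in\sY$ and $u_i\in\sZ$,
\begin{align}
\label{P1}
\|(w^4+h^4)v\|_\sN&\leq C\big(\|w\|^4_{L^4L^{12}}+\|h\|_\sY^4\big)\|v\|_\sS,\\
\label{P2}
\|u_1u_2u_3u_4v\|_\sN&\leq C\|u_1\|_\sZ\|u_2\|_\sZ\|u_3\|_\sZ\|u_4\|_\sZ\|v\|_\sS.
\end{align}
If $\varphi$ satisfies \eqref{FK1}, then, with $C$ depending on $K$,
\begin{equation}
\label{P3}
\|\varphi(u_1)-\varphi(u_2)\|_\sF\leq C\big(\|u_1\|_\sZ+\|u_2\|_\sZ\big)^4\|u_1-u_2\|_\sZ.
\end{equation}
Moreover, let ${\mathcal R}(u)=\varphi(v+u)-\varphi(v)-\varphi'(v)u$. For $u_1,u_2$ in the unit ball of $\sZ$,
\begin{equation}
\label{P4}
\|{\mathcal R}(u_1)-{\mathcal R}(u_2)\|_\sF\leq C\big(1+\|v\|_\sS^3\big)\big(\|u_1\|_\sZ+\|u_2\|_\sZ\big)\|u_1-u_2\|_\sZ.
\end{equation}
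\end{lemma}

\begin{proof}
The term $w^4v$ is estimated in $L^1L^2$ by the H\"older inequality. The function
$H=|h(0)|+\int_I|\pq h|\d\theta$ dominates $|h|$, and $\|H\|_1\leq\|h\|_\sY$. If $\|\psi\|_\sM\leq1$, the measure
$\mathfrak m$ with density $\int_I|v\psi|\d\theta$ satisfies
$${\mathfrak m}(B(y,r))\leq\|v\|_{L^2(I\times B(y,r))}\|\psi\|_{L^2(I\times B(y,r))}\leq Cr^{3/2}\|v\|_\sS\,r^{1/2}.$$
Thus \eqref{ADAMS} gives \eqref{P1}. The same bound for $(H-n)_+$ shows that $H^4v\,1_{\{H>2n\}}$ tends to zero in norm as
$n\to\infty$, so $h^4v$ does belong to $\sN$. Estimate \eqref{P2} follows by homogeneity from
$|u_1u_2u_3u_4|\leq C\sum(w_i^4+h_i^4)$, where $u_i=w_i+h_i$.

For \eqref{P3}, take almost optimal decompositions $u_2=w+h$ and $u_1-u_2=\tilde w+\tilde h$.
The function $\varphi(h+\tilde h)-\varphi(h)$ has derivative
$$\varphi'(h+\tilde h)\pq\tilde h+[\varphi'(h+\tilde h)-\varphi'(h)]\pq h.$$
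By the H\"older inequality, it obeys the required bound in $W^{1,1}(I;L^{6/5})\subset A\sY$. What is left of
$\varphi(u_1)-\varphi(u_2)$ is at most $CS^4|\tilde w|+CS^3|\tilde h||w|$ in modulus, where
$S=|w|+|\tilde w|+|h|+|\tilde h|$. So \eqref{P2} applies to it.

Finally, with $u_\lambda=\lambda u_1+(1-\lambda)u_2$,
$${\mathcal R}(u_1)-{\mathcal R}(u_2)=\varphi(u_1)-\varphi(u_2)
+(u_1-u_2)\int_0^1\big[\varphi'(v+u_\lambda)-\varphi'(v)-\varphi'(u_\lambda)\big]\d\lambda.$$
The bracket is bounded by $C(|v|^3|u_\lambda|+|v||u_\lambda|^3)$, and \eqref{P4} follows from \eqref{P2}--\eqref{P3}.
\end{proof}

\subsection{Reduction to a wave equation}
We call $J=[t_0,t_1]$ \emph{short} if $\delta=|J|\kappa(t_0)\leq\delta_0$, where $\delta_0$ is a small structural constant.
On $J$ we use the new time
$$\theta=\int_{t_0}^tc(t')\d t',$$
which ranges over an interval $I$. The norms introduced above always refer to this variable.
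Since $1/\kappa$ is Lipschitz by \eqref{KER}, we have
\begin{equation}
\label{SHORT}
\frac12\leq\frac{\kappa(t)}{\kappa(t_0)}\leq2\ \text{ on }J,\qquad|I|+\int_J\frac{|\dot c|}{c}\d t\leq C\delta\leq1.
\end{equation}
Define the average of the past
$$\bar u(t)=\frac1{c(t)^2}\int_{-\infty}^tG(t,r)u(r)\d r=u-\frac{u+\sigma}{c^2}.$$
Then \eqref{EQ} becomes
\begin{equation}
\label{THETA}
\pqq u+Au+c^{-2}f(u)=A\bar u+c^{-2}g-\dot cc^{-2}\pq u.
\end{equation}
On $J$, the function $\bar u$ depends linearly on the datum $z=(u_0,v_0,\eta_0)$ at time $t_0$ and on $u|_J$. Its initial value
depends only on $z$, and
\begin{equation}
\label{UBAR}
\|\bar u(t_0)\|_1\leq C\|z\|_{\HH_{t_0}},\qquad
\|\bar u-\bar u(t_0)\|_\sY\leq C\sqrt\delta\,\Big[\|z\|_{\HH_{t_0}}+\sup_J\|u\|_1\Big].
\end{equation}
Indeed, the derivative of $c^2\bar u$ is $G(t+,t)u(t)-\int\Gamma(t,r)u(r)\d r$. By \eqref{KER}, its $\h^1$-norm is at most
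$$C\kappa^2\Big[\|u_0\|_1+\sup_J\|u\|_1\Big]+C\kappa\Big[\int_{-\infty}^{t_0}\Gamma(t,r)\|\eta_0(t_0-r)\|_1^2\d r\Big]^{1/2}.$$
The integral over $J$ of the last bracket does not exceed $\|\eta_0\|^2_{\M_{t_0}}$. Together with $|\dot c/c|\leq C\kappa$,
this gives \eqref{UBAR}.

Next we split $f$. There is $K$ such that, for every $\beta\in(0,1]$,
\begin{equation}
\label{SPLIT}
f(u)=\varphi(u)-\beta u^5+f_\beta(u),\qquad\varphi\in\FK,\quad f_\beta\in\C^2_c(\R).
\end{equation}
To see this, take $\zeta$ smooth, even and nondecreasing on $\R^+$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
Set $\Phi(u)=\zeta(u/n)F(u)+\beta u^6/6$ and $\varphi=\Phi'$. By \eqref{f1}, property \eqref{FK1} holds uniformly in $n\geq1$ and $\beta$.
Since $F\geq-Cu^2$ and
$$u\varphi-4\Phi=\zeta(u/n)(uf-4F)+(u/n)\zeta'(u/n)F+\beta u^6/3,$$
\eqref{f3} gives \eqref{FK2} for $n$ large, depending on $\beta$.

\subsection{Local solutions}

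\begin{proposition}
\label{WINDOW}
Let $R\geq1$, $\eps\in(0,1]$ and $L>0$. There are positive constants $C_0=C_0(R)$, $\eps_0=\eps_0(R,\eps)$ and
$\delta=\delta(R,\eps,L)\leq\delta_0/2$ with the following property. Let $t_0\in\R$, $c_0=c(t_0)$ and $J=[t_0,t_0+\delta/\kappa(t_0)]$.
Let $z^0\in\BB_{t_0}(R)$ be a datum whose average $\bar u(t_0)$ is within $\h^1$-distance $\eps_0$ of the ball of radius $L$ in $\h^2$.
Then every datum $z$ with $\|z-z^0\|_{\HH_{t_0}}\leq\eps_0c_0^{1/2}$ gives rise to a solution $u$ on $J$.
If $u^0$ is the solution corresponding to $z^0$, then
\begin{gather}
\label{W1}
\|u-u^0\|_\sX\leq C_0\|z-z^0\|_{\HH_{t_0}},\\
\label{W2}
u^0=w+h\quad\text{with}\quad\|w\|_\sS\leq C_0c_0^{1/2},\quad\|h\|_\sY\leq\eps c_0^{1/2}.
\end{gather}
Besides, any two solutions with the same datum coincide on their common interval.
\end{proposition}

\begin{proof}
Here $C$ may depend on $R$. Put $V=c_0^{-1/2}u$ and $\varphi_0(V)=c_0^{-5/2}\varphi(c_0^{1/2}V)$, so that $\varphi_0\in\FK$.
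By \eqref{THETA} and \eqref{SPLIT}, we have to solve $\pqq V+AV+\varphi_0(V)=\GG(V,z)$, where
$$\GG(V,z)=c_0^{-1/2}A\bar u-\frac{\dot c}{c^2}\pq V+\Big(1-\frac{c_0^2}{c^2}\Big)\varphi_0(V)+\beta\frac{c_0^2}{c^2}V^5
+\frac{g-f_\beta(c_0^{1/2}V)}{c_0^{1/2}c^2}.$$
Let $V_*$ solve the equation with zero right-hand side and with the data induced by $z^0$. Theorem~\ref{ETS} and
\eqref{LIN1} give
$$\|V_*\|_\sS+\|\pq V_*\|_\sM+\|\varphi_0'(V_*)\|_{L^1L^3}\leq C,$$
with $C$ independent of $\beta$ and $t_0$.

The supremum and the total variation of $1-c_0^2/c^2$ on $J$ are at most $C\delta$.
Hence, for $V,\tilde V$ within $\sX$-distance $1$ of $V_*$ and $z,\tilde z$ as in the statement,
\eqref{P3}, \eqref{SHORT} and \eqref{UBAR} yield
\begin{align*}
\|\GG(V,z)\|_\sF&\leq C(\eps_0+\beta)+C_{\beta,L}\sqrt\delta,\\
\|\GG(V,z)-\GG(\tilde V,\tilde z)\|_\sF&\leq\big(C\beta+C_\beta\sqrt\delta\,\big)\|V-\tilde V\|_\sX+Cc_0^{-1/2}\|z-\tilde z\|_{\HH_{t_0}}.
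\end{align*}
In the first line, the $\h^2$ part of $\bar u(t_0)$ is estimated in $L^1L^2$, where it contributes at most $L|I|$.

The difference $W=V-V_*$ must satisfy
$$\pqq W+AW+\varphi_0'(V_*)W=\GG(V_*+W,z)-\big[\varphi_0(V_*+W)-\varphi_0(V_*)-\varphi_0'(V_*)W\big],$$
with data of norm at most $Cc_0^{-1/2}\|z-z^0\|_{\HH_{t_0}}\leq C\eps_0$. We invert the left-hand side by Lemma~\ref{LIN}
and use \eqref{P4}. Choose first $\eps'\leq\eps/2$ small, then $\eps_0$ and $\beta$, and finally $\delta$. The resulting map is a
contraction of ratio $1/2$ on the ball $\|W\|_\sX\leq\eps'$, and it remains so on every smaller interval with the same left endpoint.
Its fixed point gives the solution and \eqref{W2}. Comparing the fixed points for $z$ and $z^0$ gives \eqref{W1}.

As for uniqueness, any datum can serve as $z^0$ for suitable $R$ and $L$. Let $u$ be any solution issued from it.
Near $t_0$ we have $V\in\sZ$. By \eqref{P3} and \eqref{UBAR}, $V-V_*$ then solves a linear wave equation with zero data and
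source in $\sF$. By \eqref{LIN2} and \eqref{SHRINK}, it lies in the above ball on a small enough interval, where it must be the fixed point.
Applying this at the last time up to which two solutions agree proves the claim.
\end{proof}

\section{Well-Posedness: Proof of Theorem \ref{WP}}
\label{SWP}

\noindent
We begin with regular solutions. The function $p=u-A^{-1}g$ solves \eqref{LINMEM} with $\gamma=f(u)$, and $f$ is Lipschitz from
bounded sets of $\h^2$ to $\h^1$. By Lemma~\ref{FUNC} and the contraction principle, a datum in $\HH_\tau^1$ generates
a regular solution, which can be continued as long as $E_1$ remains bounded. By \eqref{ID1}, it satisfies \eqref{ENERGY} with equality.

Whenever \eqref{ENERGY} holds from the initial time $\tau$ on, and $z_\tau\in\BB_\tau(R)$, we infer from \eqref{COERC} that
\begin{equation}
\label{BOUND}
\sup_t\|z(t)\|_{\HH_t}+\int D\d t\leq\Q(R).
\end{equation}
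By \eqref{SIGMA}, $\pt\bar u=c^{-2}\varrho+\dot\kappa c^{-4}(u+\sigma)$ has $\h^1$-norm at most $C(\sqrt D+\|u\|_1)$. Therefore
\begin{equation}
\label{HOLDER}
\|\bar u(t)-\bar u(t')\|_1\leq\Q(R)|t-t'|^{1/2}\qquad\text{if }|t-t'|\leq1.
\end{equation}

The next lemma is the higher-order estimate. Its constants do not depend on the size of $\kappa$.

\begin{lemma}
\label{HIGH}
For every $R$ there are $\eps_1>0$, $C$ and $\Q$ such that every regular solution on $[a,b]$ with $\|z(t)\|_{\HH_t}\leq R$ satisfies
the following.
\begin{itemize}
\item[{\rm (i)}] If $b-a\leq1$, then $\|z(b)\|_{\HH^1_b}\leq\Q(\|z(a)\|_{\HH^1_a})$.
\item[{\rm (ii)}] If $\di_{\HH_t}(z(t),\Eq)\leq\eps_1$ on $[a,b]$, then $\|z(b)\|_{\HH^1_b}\leq C(1+\|z(a)\|_{\HH^1_a})$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants may depend on $R$, which we take larger than $1$ and than the norm of every equilibrium.
With $p=u-A^{-1}g$ and $\gamma=f(u)$, put $v=\pt u$ and $y=p+\sigma$. By \eqref{SIGMA} and \eqref{GN},
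$$\dot v=-Ay-\gamma,\qquad\dot y=c^2v-\varrho,\qquad\|\gamma\|\leq C(1+\|p\|_2).$$

\smallskip
\noindent
{\it Step 1. A modified energy.} Define
$$\NN=E_1+c^{-2}\big(2\la Ay,\gamma\ra+\|\gamma\|^2\big)=E_1-c^{-2}\|y\|_2^2+c^{-2}\|\dot v\|^2.$$
We claim that $1+\NN$ is comparable to $1+E_1$. Let $\xi=p-y/c^2$. Then
$$\|p\|_2^2+\kappa^{-1}\|\sigma\|_2^2-c^{-2}\|y\|_2^2=c^2\kappa^{-1}\|\xi\|_2^2,$$
and \eqref{SIGMA} gives
$$c^{-2}\|y\|_2^2\leq E_1,\qquad\|v\|_1^2+\|\xi\|_2^2+c^{-2}\|\dot v\|^2\leq\NN.$$
The first inequality implies $\NN\leq C(1+E_1)$. For the converse, multiply $Ap+c^{-2}\gamma=A\xi-c^{-2}\dot v$ by $Ap$. Since
$$\la\gamma,Ap\ra=\int_\Omega f'(u)|\nabla u|^2-\la\gamma,g\ra\geq-C(1+\|p\|_2),$$
we find $\|p\|_2^2+\|\gamma\|^2\leq C(1+\NN)$. Hence $E_1\leq\NN+c^{-2}\|\dot v+\gamma\|^2\leq C(1+\NN)$, as claimed.

Both $y$ and $\gamma$ are absolutely continuous in $\h^1$. When we differentiate $\NN$, the term $-2\la\gamma,v\ra_1$ of \eqref{ID1} cancels,
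leaving
$$\dot\NN+D_1=-2c^{-2}\la A\varrho,\gamma\ra-\dot\kappa c^{-4}\big(2\la Ay,\gamma\ra+\|\gamma\|^2\big)-2c^{-2}\la\dot v,f'(u)v\ra.$$
The first two terms on the right are bounded by $C(\sqrt{D_1}+\sqrt{E_1}+\|\gamma\|)\|\gamma\|$.
For $\nu>0$ small, the functional $\Lambda=1+\NN+\nu\Theta_1$ is thus comparable to $1+E_1$ and, by \eqref{ID3}, satisfies
\begin{equation}
\label{LAM}
\dot\Lambda+3\omega\Lambda+\tfrac12D_1\leq C(1+\|\gamma\|^2)+2c^{-2}|\la\dot v,f'(u)v\ra|
\end{equation}
for some $\omega>0$.

\smallskip
\noindent
{\it Step 2. The estimate on a short interval.} Let $[t_0,t]\subset[a,b]$ be short. Suppose that $u=u_*+w+h$ there, where $u_*$ is zero or an equilibrium, and that
\begin{equation}
\label{QQ}
q:=\frac{\|w\|^4_{L^4L^{12}}+\|h\|_\sY^4}{\kappa(t_0)}\leq q_0,
\end{equation}
with $q_0=q_0(R)$ small. By \eqref{L0}, $|f'(u)|\leq C(1+w^4+h^4)$. Differentiating the equation for $v$ and passing to the time $\theta$, we get
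$$\pqq v+Av=c^{-2}A\varrho-c^{-2}f'(u)v-\dot cc^{-2}\pq v.$$
The data have norm at most $C\Lambda(t_0)^{1/2}$. Since $t-t_0\leq Cc^{-2}$, \eqref{SIGMA} gives
$$\|c^{-2}A\varrho\|_{L^1(I;\h)}\leq C\int_{t_0}^tc\sqrt{D_1}\d t'\leq C\Big[\int_{t_0}^tD_1\d t'\Big]^{1/2}.$$
By \eqref{P1}, \eqref{SHORT} and $\|v\|\leq R$, the other two sources have $\sN$-norm at most
$$C+Cq\|v\|_\sS+C\delta_0\|\pq v\|_\sM.$$
The constant in front of $\delta_0$ is structural, and the norms of $v$ are finite by \eqref{LIN1}, as the whole source lies in $L^1L^2$.
So for $q_0$ and $\delta_0$ small, \eqref{LIN1} yields
$$\|v\|_\sS^2+\|\pq v\|_\sM^2\leq C\Big[\Lambda(t_0)+\int_{t_0}^tD_1\d t'\Big].$$
We also have $c^{-2}\|\dot v\|\|v\|\leq C\Lambda^{1/2}$. Thus \eqref{LAM} becomes
$$\dot\Lambda+2\omega\Lambda+\tfrac12D_1\leq C(1+\|\gamma\|^2)+Cj,\qquad j=c^{-2}\int_\Omega(w^4+h^4)|v||\dot v|.$$
Because $\dot v\d t=\pq v\d\theta$, another use of \eqref{P1} shows that
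$$\int_{t_0}^tj\d t'\leq Cq\|v\|_\sS\|\pq v\|_\sM\leq Cq\Big[\Lambda(t_0)+\int_{t_0}^tD_1\d t'\Big].$$
Short intervals have bounded length. So, after multiplying by an integrating factor and reducing $q_0$, we can absorb the integral of $D_1$.
Since $\|\gamma\|^2\leq C\Lambda$, we obtain
\begin{equation}
\label{GROW}
\Lambda(t)\leq(1+Cq)\e^{C(t-t_0)}\Lambda(t_0).
\end{equation}
Under the hypothesis of (ii), \eqref{GN} and \eqref{L0} give $\|\gamma\|^2\leq C+C\eps_1^8\Lambda$. For $\eps_1$ small, we then have the better bound
\begin{equation}
\label{DAMP}
\Lambda(t)\leq(1+Cq)\e^{-\omega(t-t_0)}\Lambda(t_0)+C(t-t_0).
\end{equation}

\smallskip
\noindent
{\it Step 3. Proof of {\rm (ii)}.} Apply Proposition~\ref{WINDOW} with $\eps=1$ and $L=L_0$, taking for $z^0$ an equilibrium closest to $z(t_0)$.
Call $\delta_1$ the resulting $\delta$. On $J=[t_0,t_0+\delta_1/\kappa(t_0)]$, \eqref{W1} gives $\|u-u_*\|_\sX\leq C\eps_1$. Hence
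$q\leq C\eps_1^4/\kappa(t_0)\leq C\eps_1^4|J|$. For $\eps_1$ small, \eqref{QQ} holds, and by \eqref{DAMP} the value of $\Lambda$ at the end of $J$ is at most
$$\e^{-\omega|J|/2}\Lambda(t_0)+C|J|.$$
As $\kappa$ is locally bounded, finitely many consecutive intervals of this kind cover $[a,b]$.
By induction, $\Lambda\leq\max\{\Lambda(a),C\}$ at their left endpoints. On the last, possibly incomplete, interval we use \eqref{GROW}.

\smallskip
\noindent
{\it Step 4. Proof of {\rm (i)}.} We cover $[a,b]$ with consecutive intervals $J$ of two kinds, according to the value of $\kappa$ at the left endpoint $t_0$.

Suppose $\kappa(t_0)\geq\kappa_*$, with $\kappa_*=\kappa_*(R)$ large. Then $2R\leq\eps_0c_0^{1/2}$, and we may compare $z(t_0)$ with any equilibrium as in Step~3.
On an interval of length $|J|=\delta_1/\kappa(t_0)$ we get $q\leq C/\kappa(t_0)\leq q_0$, and also $q\leq C|J|$.
By \eqref{GROW}, $\Lambda$ grows at most by the factor $\e^{C|J|}$.

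Suppose $\kappa(t_0)<\kappa_*$. Fix $\eps=\eps(R)$ so that $\eps^4c^2\leq q_0\kappa/4$ at all times, and let $\eps_0=\eps_0(R,\eps)$.
By \eqref{HOLDER}, there is $T_0=T_0(R)>0$ such that $\|\bar u(t_0)-\bar u(a)\|_1\leq\eps_0$ if $t_0-a\leq T_0$.
Assume for the moment that $b-a\leq T_0$. Then Proposition~\ref{WINDOW} applies with $z^0=z(t_0)$ and $L=1+C\|z(a)\|_{\HH_a^1}$, which bounds $\|\bar u(a)\|_2$.
It provides an interval of length at least $\delta(R,\eps,L)/\kappa_*$. By \eqref{W2}, this interval splits into at most $C$ short ones on which \eqref{QQ} holds.
So $\Lambda$ grows on it at most by a factor $C$.

There are at most $1+\kappa_*T_0/\delta(R,\eps,L)$ intervals of the second kind. This proves (i) when $b-a\leq T_0$, and the general case follows by iteration.
\end{proof}

\subsection*{Proof of Theorem \ref{WP}}
By \eqref{BOUND} and Lemma~\ref{HIGH}(i), regular solutions are global. For a general datum, Proposition~\ref{WINDOW} gives
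a unique maximal solution on some $[\tau,T^*)$. On an interval $J$ provided by that proposition, approximate $z(t_0)$ by $P_nz(t_0)$.
The corresponding regular solutions converge in $\HH_t$, uniformly on $J$, by \eqref{W1} and \eqref{HIST}.
The Fatou lemma then yields \eqref{ENERGY} with $a=t_0$ and $b\in J$. Every time can be taken as $t_0$. On a compact subinterval of $[\tau,T^*)$ the
lengths of the intervals $J$ are bounded below, since $\bar u$ is continuous in $\h^1$. So \eqref{ENERGY} holds throughout $[\tau,T^*)$.

If $T^*$ were finite, \eqref{HOLDER} would make the range of $\bar u$ precompact in $\h^1$. Then Proposition~\ref{WINDOW} would apply at every $t_0<T^*$
with the same $R$ and $L$. As $\kappa$ is locally bounded, the solution would extend beyond $T^*$. Hence $T^*=\infty$.
Continuity follows by iterating \eqref{W1} and \eqref{HIST} finitely many times, and the process property follows from uniqueness.
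\qed

\section{Dissipativity: Proof of Theorem \ref{ABS}}
\label{SDIS}

\noindent
Given a solution, we call a time $t$ \emph{$\eps$-exceptional} if $\di_{\HH_t}(z(t),\Eq)>\eps$.

\begin{lemma}
\label{EXC}
For all $R,\eps>0$ there is $N=N(R,\eps)$ such that the $\eps$-exceptional times of any solution starting in any $\BB_\tau(R)$
are covered by $N$ intervals of length $1$.
\end{lemma}

\begin{proof}
Constants may depend on $R$. Let $J=[a,a+1]$ with $a\geq\tau$, and suppose $\int_JD\leq\beta\leq1$. We show that, if $\beta$ is small in terms of $R$ and $\eps$,
no time in $[a+1,a+2]$ is exceptional. Taking $a=\tau,\tau+1,\dots$ and using \eqref{BOUND} then proves the lemma.

Let $\chi\geq0$ be the translate of a fixed test function with support in $J$ and unit integral. We have $|\Psi_0|\leq C\sqrt D$. Testing \eqref{ID2} with $\chi$ and using \eqref{SIGMA}, we find
$t_0\in J$ such that
$$\|\pt u(t_0)\|^2+\|\eta^{t_0}\|^2_{\M_{t_0}}\leq C\sqrt\beta.$$
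By \eqref{SIGMA}, the derivative of $u-\sigma/\kappa$ has $\h^1$-norm at most $C\sqrt D$, while $\|\sigma/\kappa\|_1\leq C\|\eta^t\|_{\M_t}$.
Therefore $\int_J\|u(t)-u(t_0)\|_1^2\d t\leq C\sqrt\beta$. Now test \eqref{EQ} with $\chi$. Since
$\int\chi\,\ptt u=\int\chi''[u-u(t_0)]$, and $f$ is Lipschitz from bounded sets of $\h^1$ to $\h^{-1}$, we get
$$\|Au(t_0)+f(u(t_0))-g\|_{-1}\leq C\beta^{1/4}.$$
A bounded sequence $u_n\in\h^1$ with $Au_n+f(u_n)\to g$ in $\h^{-1}$ satisfies $\|u_n-u_{n'}\|_1^2\leq C\|u_n-u_{n'}\|^2+o(1)$, because $f'$ is bounded below.
So it has a subsequence converging in $\h^1$ to an equilibrium. Consequently, there is $z_*=(u_*,0,0)\in\Eq$ such that, setting $X(t)=\|z(t)-z_*\|^2_{\HH_t}$,
the value $X(t_0)$ tends to zero with $\beta$, uniformly in the solution and in $a$.

Finally,
$$\LL_t(z(t))-\LL_t(z_*)=X(t)+2\int_\Omega\big[F(u)-F(u_*)-f(u_*)(u-u_*)\big]$$
lies between $X(t)-C\|u(t)-u_*\|^2$ and $CX(t)$. For $t\in[t_0,t_0+2]$, \eqref{ENERGY} gives
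$$X(t)\leq CX(t_0)+C\|u(t)-u_*\|^2\leq CX(t_0)+C\int_{t_0}^tX(t')\d t'.$$
Hence $X(t)\leq CX(t_0)$ on an interval containing $[a+1,a+2]$.
\end{proof}

\subsection*{Proof of Theorem \ref{ABS}}
Some time in $[\tau,\tau+N(R,1)+1]$ is not $1$-exceptional. At that time $\LL_t(z(t))$ is bounded by a structural constant.
By \eqref{ENERGY} and \eqref{COERC}, so is $\|z(t)\|_{\HH_t}$ at all later times.
\qed

\section{The Global Attractor: Proof of Theorem \ref{ATT}}
\label{SATT}

\begin{lemma}
\label{SHADOW}
There are $\eps_2,R_1,\omega>0$ and sets $K_t\subset\BB^1_t(R_1)$, compact in $\HH_t$, such that any solution with no $\eps_2$-exceptional time in $[a,b]$ satisfies
$$\di_{\HH_b}(z(b),K_b)\leq\e^{-\omega(b-a)}.$$
\end{lemma}

\begin{proof}
By density and continuity, it is enough to treat a regular solution which stays within distance $\eps=2\eps_2\leq1$ of $\Eq$.
Let $L=L_0+2$, and write $f=f_1+f_2$ with $f_1\in\C^2_c(\R)$ and $f_2=0$ on $[-L,L]$.
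Let $v$ solve \eqref{LINMEM} with $\gamma=f_1(u)-g$, starting at time $a$ from an equilibrium closest to $z(a)$.
The functions $f_1(u)$ and $f_1'(u)\pt u$ are bounded in $\h$. So Lemma~\ref{DECAY}, applied to $v-A^{-1}g$ with $k=1$, shows that the state of $v$ remains in $\BB^1_t(R_1)$,
where $R_1\geq L_0$ does not depend on $\eps$. As $v$ is constant before $a$, this state belongs to
$$K_t=\big\{(u_0,v_0,\eta)\in\BB^1_t(R_1):\ \|\eta(s)\|_2\leq2R_1,\ \|\eta(s)-\eta(s')\|_1\leq R_1|s-s'|\ \ \forall s,s'>0\big\}.$$
This set is compact in $\HH_t$, by the Arzel\`a-Ascoli and the dominated convergence theorems.

The difference $p=u-v$ solves \eqref{LINMEM} with $\gamma=f_2(u)$, and its energy satisfies $E_0(a)\leq\eps^2$.
As long as $E_0\leq\eps$, the function $v(t)$ is within $2\sqrt\eps$ of an equilibrium in $\h^1$, and within $2R_1$ of it in $\h^2$.
For $\eps$ small, the Agmon inequality gives $|v|\leq L-1$. Wherever $|u|>L$ we then have $|p|\geq1$ and $|u|\leq L|p|$. Hence, with $F_2(u)=\int_0^uf_2$,
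$$|f_2(u)|\leq C|p|^5,\qquad|F_2(u)|\leq C|p|^6.$$
For $\nu$ and then $\eps$ small, $\Lambda=E_0+2\la F_2(u),1\ra+\nu\Theta_0$ lies between $E_0/2$ and $2E_0$. By \eqref{ID1} and \eqref{ID3},
$$\dot\Lambda+\frac\nu2E_0\leq2\la f_2(u),\pt v\ra+C\|f_2(u)\|_{-1}^2\leq CE_0^{5/2}\leq\frac\nu4E_0.$$
Thus $E_0(t)\leq4\eps^2\e^{-\nu(t-a)/8}$. If $4\eps<1$, the threshold $E_0=\eps$ is never reached, and the estimate holds up to $t=b$.
\end{proof}

\subsection*{Proof of Theorem \ref{ATT}}
Fix $t$, and let $z_n$ be solutions starting in $\BB_{\tau_n}(R)$, with $\tau_n\to-\infty$. We claim that a subsequence of $z_n(t)$ converges to the value at $t$ of a complete bounded trajectory.

By Lemma~\ref{EXC}, the $\eps_2$-exceptional times of each $z_n$ are covered by $N$ unit intervals. Pass to a subsequence along which the endpoints of these intervals converge in $[-\infty,\infty]$.
Choose $t_1\leq t$ smaller than all the finite limits. For every $T$, the interval $[t_1-T,t_1]$ contains no exceptional time of $z_n$ when $n$ is large.
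By Lemma~\ref{SHADOW}, the distance from $z_n(t_1-j)$ to $K_{t_1-j}$ tends to zero for each integer $j\geq0$.
A diagonal subsequence therefore converges at all the times $t_1-j$ and, by continuity of the process, at all times.
The limit is a complete trajectory, and it is bounded by Theorem~\ref{ABS}. This proves the claim.

Let $A_t$ be the set of the values at $t$ of the complete bounded trajectories. This family is invariant, and $A_t\subset\BB_t(R_0)$.
The claim shows that it is nonempty and attracts every uniformly bounded family. Applied to complete bounded trajectories, the claim also shows that $A_t$ is compact.
Any other attracting family with compact sections attracts $\{A_t\}$, and so contains it by invariance.
\qed

\section{Regularity: Proof of Theorem \ref{REG}}
\label{SREG}

\noindent
Let $z$ be a complete bounded trajectory, so that $z(t)\in\BB_t(R_0)$. Put $\eps=\min\{\eps_1(R_0),\eps_2\}$ and $N=N(R_0,\eps)$.
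Lemma~\ref{EXC} applies from every initial time. Hence there are at most $N$ exceptional times at mutual distances larger than $1$,
and all the exceptional times lie in a union of $N$ open intervals of length $3$.

To the left of these intervals, Lemma~\ref{SHADOW} with $a\to-\infty$ gives $z(t)\in K_t\subset\BB_t^1(R_1)$. So $z$ is regular on $\R$.
We now apply Lemma~\ref{HIGH}(i) at most $3N$ times to cross the intervals, and Lemma~\ref{HIGH}(ii) at most $N$ times on the rest of the line.
This bounds $\|z(t)\|_{\HH^1_t}$ by a structural constant.

As a consequence, $f(u)$ and $f'(u)\pt u$ are bounded in $\h^1$. Apply Lemma~\ref{DECAY} with $k=2$ to $P_n(u-A^{-1}g)$, whose energy $E_2$ is bounded on $\R$ for each $n$.
Letting first $\tau\to-\infty$ and then $n\to\infty$ gives the bound in $\HH^2_t$.
\qed

\section{Recovering Kelvin-Voigt: Proof of Theorem \ref{LIMIT}}
\label{SKV}

\noindent
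Put $w_n=u_n(\cdot+t_n)$. By the Fubini theorem, \eqref{EQ} reads
$$\ptt w_n+Aw_n+A\sigma_n+f(w_n)=g,\qquad\sigma_n(t)=\int_0^\infty k_{t+t_n}(s)\pt w_n(t-s)\d s.$$
By Theorem~\ref{REG}, $(w_n-A^{-1}g,\pt w_n)$ is bounded in $L^\infty(\R;\h^3\times\h^2)$. For $|t|\leq T$ and $n$ large, \eqref{DIRAC} bounds $\sigma_n$ in $\h^2$, and hence $\ptt w_n$ in $\h$.
By the Arzel\`a-Ascoli theorem and interpolation, a subsequence of $(w_n,\pt w_n)$ converges in $\C([-T,T],\h^2\times\h^1)$, for every $T$, to a bounded limit $(\hat u,\pt\hat u)$.

Fix $t$, and split the integral defining $\sigma_n(t)$ at $s=\eps$. By \eqref{DIRAC},
$$\limsup_{n\to\infty}\|\sigma_n(t)-m\pt\hat u(t)\|_1\leq m\sup_{0\leq s\leq\eps}\|\pt\hat u(t-s)-\pt\hat u(t)\|_1,$$
and the right-hand side vanishes as $\eps\to0$. By dominated convergence, $\hat u$ solves \eqref{KV}.
The statement on $A_t$ follows by contradiction.
\qed

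\appendix

\section{Proof of Lemma \ref{LIN}}
\label{APPA}

\noindent
In both appendices, time is denoted by $t$. We use the Strichartz estimate of Blair, Smith and Sogge \cite{BSS}: if $\ptt u+Au=\Xi$ on an interval of length at most $1$, with data $(u_0,v_0)$, then
\begin{equation}
\label{STR}
\|u\|_{L^4L^{12}}\leq C\big(\|\nabla u_0\|+\|v_0\|+\|\Xi\|_{L^1L^2}\big).
\end{equation}
The same estimate is classical in $\R^3$. We also use the multiplier identity
\begin{align}
\label{MULT}
&\frac{\rm d}{{\rm d}t}\int_\Omega\pt u\,(X\cdot\nabla u+\psi u)
=\int_\Omega\Xi\,(X\cdot\nabla u+\psi u)+\frac12\int_{\partial\Omega}(X\cdot n)|\partial_nu|^2\\
\notag
&\qquad+\int_\Omega\Big[\big(\psi-\tfrac12\dv X\big)\big(|\pt u|^2-|\nabla u|^2\big)-\sum_{i,j}\partial_iX_j\,\partial_iu\,\partial_ju+\tfrac12u^2\Delta\psi\Big],
\end{align}
where $n$ is the outer normal, and the vector field $X$ and the function $\psi$ are smooth and independent of time.

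\subsection*{I. Local energy}
By density, we may assume that $\Xi$ is smooth in time, and that $\Xi$ and the data are spanned by finitely many eigenfunctions. Set
$$Z=\|\pt u\|_\sM+\|\nabla u\|_\sM+\|u\|_{L^\infty(\Omega;L^2(I))},\qquad
Z_0^2=\|u_0\|_1^2+\|v_0\|^2+\|\Xi\|_\sN Z.$$
The energy identity gives $\|\pt u\|^2+\|u\|_1^2\leq CZ_0^2$ on $I$. The Hardy inequality, and the bound $\int_{B(y',r)}|x-y|^{-2}\d x\leq4\pi r$, give
$\||x-y|^{-1}u\|_\sM\leq CZ$ for every $y$. So, if $|X|\leq C$ and $|\psi|\leq C|x-y|^{-1}$, the first two terms of \eqref{MULT} contribute at most $CZ_0^2$ after integration in time.
We make three choices.

First, take $\psi=0$ and a fixed $X$ equal to $n$ on $\partial\Omega$. This gives $\int_I\int_{\partial\Omega}|\partial_nu|^2\leq CZ_0^2$, which controls the boundary term from now on.

Second, take $X=\nabla a$ and $\psi=\frac12\Delta a$, where $a=(r^2+|x-y|^2)^{1/2}$. Then $|X|\leq1$ and $|\psi|\leq3/(2a)$. The Hessian of $a$ is at least $r^2a^{-3}$ times the identity,
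and $\Delta^2a=-15r^4a^{-7}$. Hence
$$\int_I\int_{B(y,2r)}\big(r^{-1}|\nabla u|^2+r^{-3}u^2\big)\leq CZ_0^2.$$
Letting $r\to0$, we also get $\int_Iu(t,y)^2\d t\leq CZ_0^2$.

Third, take $X=0$ and $\psi=r^{-1}\chi((x-y)/r)$, where $\chi\geq0$ is supported in $B(0,2)$ and equals $1$ on $B(0,1)$. Together with the previous bound, this gives
$r^{-1}\int_I\int_{B(y,r)}|\pt u|^2\leq CZ_0^2$.

Taking the supremum over $y$ and $r$, we conclude that $Z\leq CZ_0$. Therefore
\begin{equation}
\label{LE}
Z\leq C\big(\|u_0\|_1+\|v_0\|+\|\Xi\|_\sN\big).
\end{equation}

\subsection*{II. The Strichartz norm}
By \eqref{STR} we may take zero data. We follow the argument of Christ and Kiselev \cite{CK}.
If the functions $\psi_j$ live on disjoint time intervals $I_j$, then $\|\sum\psi_j\|_\sM^2\leq\sum\|\psi_j\|_\sM^2$. By duality,
$$\sum_j\|1_{I_j}\Xi\|_\sN^2\leq\|\Xi\|_\sN^2.$$
Normalize $\|\Xi\|_\sN=1$. The function $t\mapsto\|1_{[0,t]}\Xi\|_\sN^2$ is continuous and nondecreasing. Splitting its range into equal parts, we obtain nested partitions of $I$ into
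consecutive intervals $I_{n,j}$, $1\leq j\leq2^n$, with $\|1_{I_{n,j}}\Xi\|_\sN\leq2^{-n/2}$.
Let $u_{n,j}$ be the solution with source $1_{I_{n,j}}\Xi$ and zero data. After $I_{n,j}$ it is a free wave, so \eqref{LE} and \eqref{STR} bound its $L^4L^{12}$-norm there by $C2^{-n/2}$. Now
$$u=\sum_{n\geq1}\sum_{j=1}^{2^{n-1}}1_{I_{n,2j}}u_{n,2j-1},$$
because, by \eqref{LE}, the remainder after $n$ levels is $O(2^{-n/2})$ in $L^\infty(I;\h^1)$. Hence
$$\|u\|_{L^4L^{12}}\leq C\sum_{n\geq1}2^{n/4}2^{-n/2}\leq C.$$
This proves \eqref{LIN1}. By density it extends to all $\Xi\in\sN$, and $u\in\sX$.

\subsection*{III. Conclusion}
Let $\Xi=Ah$ with $h\in\sY$, and take zero data. An integration by parts in the Duhamel formula gives
\begin{align*}
u(t)-h(t)&=-\cos(tA^{1/2})h(0)-\int_0^t\cos\big((t-s)A^{1/2}\big)\dot h(s)\d s,\\
\pt u(t)&=A^{1/2}\sin(tA^{1/2})h(0)+\int_0^tA^{1/2}\sin\big((t-s)A^{1/2}\big)\dot h(s)\d s.
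\end{align*}
By \eqref{LIN1} for free waves and the Minkowski inequality, $\|u-h\|_\sS+\|\pt u\|_\sM\leq C\|h\|_\sY$. This gives \eqref{LIN2}.
Finally, a potential $b\in L^1L^3$ contributes a source with $\|bu\|\leq C\|b\|_{L^3}\|u\|_1$. It is handled by Volterra iteration and the Gronwall lemma for $\|u(t)\|_1$.
\qed

\section{Proof of Theorem \ref{ETS}}
\label{APPB}

\noindent
We run the same argument twice: first in $\OO=\R^3$, with $\Sigma=\R^3$, and then in $\OO=\Omega$, with $\Sigma=\partial\Omega$.
Balls are intersected with $\OO$. We work with strong solutions, that is, with data in $H^2\times H^1$ satisfying the boundary conditions.
They exist locally in time, and they conserve the energy
$$E(u)=\int_\OO\en,\qquad\en=\tfrac12|\pt u|^2+\tfrac12|\nabla u|^2+\Phi(u).$$
Since $\Phi\geq0$, the energy outside an expanding light cone does not increase. Also, two strong solutions whose data agree on a ball agree on its cone of dependence. Define
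$$M(E)=\sup\int_I\int_\OO u^8,$$
the supremum being taken over all $\varphi\in\FK$, all strong solutions with $E(u)\leq E$, and all compact intervals $I$ of their lifespan with $|I|\leq1$.

\subsection*{I. It is enough to show that $M(E)$ is finite}
By the H\"older inequality,
$$\|\varphi(u)\|_{L^1L^2}\leq C\|u\|_{L^8L^8}^2\|u\|^3_{L^4L^{12}}.$$
If $M(E)<\infty$, split $I$ into a bounded number of intervals on which $\|u\|_{L^8L^8}$ is small. Then \eqref{STR} and a continuity argument bound $\|u\|_{L^4L^{12}}$ in terms of $E$ and $M(E)$.
So the potential $\varphi'(u)$ is bounded in $L^1L^3$. The energy estimate for $\pt u$ now bounds $\nabla\pt u$ and $\ptt u$ in $L^\infty L^2$.
It follows that $\varphi'(u)\pt u$ is bounded in $L^1L^2$, and hence that $\varphi(u)$ and $\Delta u$ are bounded in $L^\infty L^2$. Thus strong solutions of energy at most $E$ are global.
The same estimate for differences gives uniqueness in the class of the theorem and, by density, existence and the bound for data of finite energy.

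From now on we fix $\bar E$ and consider solutions with $E(u)\leq\bar E$. Constants may depend on $\OO$, $K$ and $\bar E$.

\subsection*{II. Small potential energy}
Let $u\neq0$ be a real number and $s=\varphi(u)/(4Ku^4)$, so that $|s|\leq|u|$. By \eqref{FK1},
$$0\leq\Phi(u-s)\leq\Phi(u)-s\varphi(u)+2Ku^4s^2=\Phi(u)-\frac{\varphi(u)^2}{8Ku^4}.$$
As $|\varphi(u)|\leq K|u|^5$, it follows that $|\varphi(u)|\leq Cu^4\Phi(u)^{1/6}$. For a solution, this gives
$$\|\varphi(u)\|_{L^2}\leq C\|u\|^4_{L^{12}}\Big(\int_\OO\Phi(u)\Big)^{1/6}.$$
By \eqref{STR} and a continuity argument, there is $\eps_*>0$ such that $\|u\|_{L^4L^{12}}\leq CE(u)^{1/2}$ when $\int\Phi(u)\leq\eps_*$ on $I$.
Interpolating with $L^\infty L^6$,
\begin{equation}
\label{SMALL}
\sup_{t\in I}\int_\OO\Phi(u(t))\leq\eps_*\quad\Rightarrow\quad\int_I\int_\OO u^8\leq CE(u)^4.
\end{equation}
In particular, $M(\eps_*)<\infty$, where we take $\eps_*\leq\bar E$.

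\subsection*{III. Concentration forces the potential energy to decay}
Let $x_0\in\Sigma$ and $r,\eps\in(0,1]$. Suppose that, at time $t_0$, the energy outside $B(x_0,r)$ is at most $\eps$. We claim that, for $T=|t-t_0|\leq1$,
\begin{equation}
\label{MORA}
\int_\OO\Phi(u(t))\leq C\Big(\frac r{r+T}+\sqrt\eps+r+T\Big).
\end{equation}
We may take $x_0=0$, $t_0=0$ and $t=T$. Put $b=r+T$. During $[0,T]$, the energy outside $B(0,b)$ is at most $\eps$.
By the Sobolev inequality in the exterior of a ball, whose constant is independent of the radius, the $L^6$-norm of $u$ there is at most $C\sqrt\eps$.
At time $0$, the same is true outside $B(0,r)$.

Let $\chi$ be a standard cutoff, equal to $1$ on $B(0,b)$ and supported in $B(0,2b)$. Use \eqref{MULT} with $X=\chi x$, $\psi=\chi$ and $\Xi=-\varphi(u)$, and set
$$P(t)=\int_\OO\chi\,\pt u\,(x\cdot\nabla u+u).$$
The source term equals $\int[\Phi(u)\dv X-\chi u\varphi(u)]$. Hence, in $B(0,b)$, the total integrand is
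$$-\en-[u\varphi(u)-4\Phi(u)]\leq-\en.$$
The region outside $B(0,b)$ contributes at most $C\eps$.
If $\OO=\Omega$, then $0\in\partial\Omega$, so that $|x\cdot n|\leq C|x|^2$ on $\partial\Omega$. Moreover $\int_0^T\int_{\partial\Omega}|\partial_nu|^2\leq C$, by \eqref{MULT} with $\psi=0$ and a fixed field equal to $n$ on $\partial\Omega$.
In both cases,
$$TE(u)\leq|P(0)|+|P(T)|+CT\eps+Cb^2.$$
The H\"older inequality gives $|P(0)|\leq C(r+b\eps)$. For a compactly supported $w\in H^1(\R^3)$,
$$\|x\cdot\nabla w+w\|^2=\|x\cdot\nabla w\|^2-2\|w\|^2\leq\|x\cdot\nabla w\|^2.$$
We apply this to $w=\chi u(T)$. All the terms supported outside $B(0,b)$ have $L^2$-norm at most $Cb\sqrt\eps$, so
$$|P(T)|\leq b\|\pt u(T)\|\|\nabla u(T)\|+Cb\sqrt\eps\leq b\Big[E(u)-\int_\OO\Phi(u(T))\Big]+Cb\sqrt\eps.$$
Since $b-T=r$, \eqref{MORA} follows.

We now fix $\eps\leq\eps_*/2$ and $T_0\leq1/3$ small, and $\lambda$ large, so that
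\begin{equation}
\label{CHOICE}
C\big(3/\lambda+\sqrt\eps+3T_0\big)\leq\eps_*,
\end{equation}
with $C$ as in \eqref{MORA}. We are going to prove that, for $2\eps<E\leq\bar E$,
\begin{equation}
\label{INDUCT}
M(E-\eps/2)<\infty\quad\Rightarrow\quad M(E)<\infty.
\end{equation}
Since $M(2\eps)<\infty$ and $\eps$ does not depend on $E$, finitely many steps then give $M(\bar E)<\infty$.

\subsection*{IV. Without concentration, the induction hypothesis applies locally}
Assume $M(E-\eps/2)<\infty$. Let $E(u)\leq E$ and $r\leq1$, and suppose that at time $t_1$
\begin{equation}
\label{NOCONC}
\int_{B(x_0,r)}\en\leq E-\eps\qquad\text{for every }x_0\in\Sigma.
\end{equation}
We claim that there are $\gamma>0$ and $M'<\infty$, independent of $u$, $\varphi$, $r$ and $t_1$, such that
\begin{equation}
\label{STEP}
\int_{t_1}^{t_1+\gamma r}\!\!\int_\OO u^8\leq M'.
\end{equation}
Time intervals are understood to be intersected with the lifespan of $u$.

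Multiply the data at time $t_1$ by a standard cutoff $\chi$, equal to $1$ on $B(x,s)$ and supported in $B(x,2s)$. We call this the truncation at $(x,s)$.
Its solution agrees with $u$ on $B(x,s/2)$ for a time $s/2$. By \eqref{FK2} we have $\Phi(\chi u)\leq\Phi(u)$. So the energy of the truncation is at most
\begin{equation}
\label{CUT}
\int_{B(x,2s)}\en+C\|\nabla u\|_{L^2(B(x,2s))}\,\ell+C\ell^2,\qquad\ell=\|u\|_{L^6(B(x,2s)\setminus B(x,s))}.
\end{equation}

Let $x_0\in\Sigma$. Among the radii $s=2^{-j}r$ with $1\leq j\leq j_0$, there is one for which $\ell^6\leq C/j_0$.
Fix $j_0$ so large that, by \eqref{NOCONC} and \eqref{CUT}, the corresponding truncation has energy at most $E-\eps/2$.
Put $s_0=2^{-j_0}r$ and $s_1=s_0/16$. If $x\in\OO$ is at distance less than $s_0/4$ from $\Sigma$, then $B(x,s_1)\subset B(x_0,s_0/2)$ for some $x_0\in\Sigma$. Therefore
\begin{equation}
\label{BALL}
\int_{t_1}^{t_1+s_1}\!\!\int_{B(x,s_1)}u^8\leq M''
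\end{equation}
with $M''=M(E-\eps/2)$. This covers all points when $\OO=\R^3$. When $\OO=\Omega$, at any remaining point the truncation at $(x,s_0/8)$ is supported in $\Omega$ and has energy at most $C$.
We regard it as a datum in $\R^3$, where the result has already been established. So \eqref{BALL} holds for all $x\in\OO$, with a larger $M''$.

Now cover $\OO$ with balls $B(x_i,s_1)$, where the points $x_i\in\OO$ are $s_1$-separated. At time $t_1$, set
$$a_i=\int_{B(x_i,4s_1)}(\en+u^6).$$
The larger balls have bounded overlap, so $\sum a_i\leq C$. By \eqref{CUT}, the truncation at $(x_i,2s_1)$ has energy at most $Ca_i^{1/3}$.
This is less than $\eps_*$ if $a_i\leq a_*$, for a small constant $a_*$. In that case \eqref{SMALL} bounds the integral \eqref{BALL} at $x_i$ by $Ca_i^{4/3}$, and these bounds add up to at most $C$.
The other indices are at most $C/a_*$ in number, and for them we use \eqref{BALL}. This proves \eqref{STEP} with $\gamma=2^{-j_0-4}$.

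\subsection*{V. Conclusion of the proof}
To prove \eqref{INDUCT}, it suffices to consider a solution with $E(u)\leq E$ on a compact interval $I$ of length at most $T_0$. Let
$$r_*=\inf\Big\{\rho>0:\ \int_{B(x_0,\rho)}\en(t)>E-\eps\ \text{ for some }t\in I,\ x_0\in\Sigma\Big\},$$
with $\inf\emptyset=\infty$. Since $\en\in\C(I,L^1(\OO))$, we have $r_*>0$. Put $r=\frac12\min\{r_*,T_0\}$. Then \eqref{NOCONC} holds at every time of $I$.

If $r_*\geq T_0$, then $|I|\leq2r$, and \eqref{STEP} gives $\int_I\int u^8\leq(1+2/\gamma)M'$.

If $r_*<T_0$, then $3r>r_*$. So there are $t_0\in I$ and $x_0\in\Sigma$ such that the energy outside $B(x_0,3r)$ at time $t_0$ is less than $\eps$.
By \eqref{MORA} and \eqref{CHOICE}, $\int\Phi(u(t))\leq\eps_*$ for all $t\in I$ with $|t-t_0|\geq\lambda r$. These times form at most two intervals, to which \eqref{SMALL} applies.
The rest of $I$ has length at most $2\lambda r$, and there we use \eqref{STEP}. Altogether,
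$$\int_I\int_\OO u^8\leq C+(1+2\lambda/\gamma)M'.$$
The bound does not depend on $r$. This proves \eqref{INDUCT}, and with it the theorem.
\qed

\end{document}
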